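\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pH}{{}^{\mathrm p}\mathcal{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
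\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\title[Additive twists for $\GL_r$ and vanishing cycles]{Additive twists for $\GL_r$ and vanishing cycles on spaces of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove square-root cancellation, uniformly in the frequency, for additive twists of the coefficients of cusp forms on $\GL_r$ over $\FF_q(T)$, in every rank, when the characteristic exceeds the degree $n$ of the polynomials summed over. This is the function field form, in the limit of large characteristic, of a conjecture recorded by Miller. In the same range we lower the exponent $3n/4$ to $(n+1)/2$ for exponential sums over the M\"obius function and over primes. The proof combines the hard Lefschetz theorem with a self-contained calculation of vanishing cycles along the locus where two roots collide.
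\end{abstract}

\maketitle

\section{Introduction}

Going back to Wilton \cite{Wilton}, the normalised coefficients of a cusp form on $\GL_2$ are known to satisfy
\[
\sum_{m\le X}\lambda(m)e^{2\pi i m\alpha}\ll X^{1/2+\epsilon}
\]
uniformly in $\alpha\in\mathbb R$. A folklore conjecture, recorded by Miller \cite[Section 1]{Miller}, asserts the same for cusp forms of any rank. Miller obtained the exponent $3/4$ for $\GL_3$; for general rank there is a logarithmic saving \cite{JLW}. For the M\"obius function, even the generalised Riemann hypothesis is only known to give the exponent $3/4$ \cite{BH}.

Over $\FF_q[T]$ the Riemann hypothesis is a theorem, but the same exponent appears. Hayes \cite{Hayes} obtained it for sums over primes. Porritt \cite{Porritt} and Bienvenu and L\^e \cite{BL} obtained it for the M\"obius function, and the latter conjecture that $1/2$ is the truth. These proofs expand the additive character in multiplicative characters and estimate each term separately, which also stops at $3/4$ for cusp forms. For fixed degree and large characteristic, the theory of Katz and Laumon \cite{KL} gives square-root cancellation for $\alpha$ outside a hypersurface. We are concerned with the remaining frequencies.
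\begin{quotation}{\it
Do the additive twists of a cusp form on $\GL_r$ over $\FF_q(T)$, and those of the M\"obius function, exhibit square-root cancellation at every frequency?
}\end{quotation}
We show that they do, when the characteristic is larger than the degree. The case of a fixed field and growing degree is not settled here; see Section~\ref{ssec:small}.

\subsection{Additive twists over $\FF_q[T]$}

Let $p$ be the characteristic of $\FF_q$ and let $\cM_n$ be the set of monic polynomials of degree $n$. For $\alpha\in\FF_q((1/T))$, write $|\alpha|=q^{\deg\alpha}$, let $\|\alpha\|$ be the absolute value of its fractional part, and let $\res\alpha$ be its coefficient of $T^{-1}$. Fix a non-trivial additive character $\psi$ of $\FF_q$ and set $e(\alpha)=\psi(\res\alpha)$.

Let $\pi$ be a cuspidal automorphic representation of $\GL_r$ over $\FF_q(T)$ with central character of finite order. We write $\lambda_\pi$, $\mu_\pi$ and $\Lambda_\pi$ for the coefficients of its finite $L$-function, of the inverse, and of the logarithmic derivative. In Section~\ref{ssec:sheaves} we attach to $\pi$ a conductor $\fc$ and an integer $w$ with $0\le w\le 2\fc$. The integer $w$ measures wild ramification and is $0$ when $\pi$ is tamely ramified.

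\subsection{Main results}

\begin{theorem}[See also Theorem~\ref{thm:bohr}]\label{intro:cusp}
Let $r\ge2$ and suppose that $\pi$ is not induced from a character of $\FF_{q^r}(T)$. If $p>n$ then, for every $\alpha$,
\[
\sum_{f\in\cM_n}\lambda_\pi(f)e(\alpha f)\ll_{n,\fc} q^{(n+1+w)/2}.
\]
The same bound holds for $\mu_\pi$ and $\Lambda_\pi$.
\end{theorem}

With $X=q^n$, the bound is $X^{1/2}$ times a power of $q$ that does not depend on $n$. All implied constants in this paper are effective and independent of $q$ and $\alpha$.

Say that $\alpha$ is \emph{major} if $\alpha=a/h+\theta$ with $h$ monic, $(a,h)=1$, $2\deg h<n$ and $|\theta|<q^{-n}$. The fraction $a/h$ is then unique.

\begin{theorem}[See also Theorems~\ref{thm:bohr} and \ref{thm:primes}]\label{intro:mobius}
If $p>n$ then, for every $\alpha$,
\[
\sum_{f\in\cM_n}\mu(f)e(\alpha f)\ll_n q^{(n+1)/2}
\]
and
\[
\sum_{f\in\cM_n}\Lambda(f)e(\alpha f)=\mathfrak M(\alpha)+O_n(q^{(n+1)/2}),
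\]
where $\mathfrak M(\alpha)=\frac{\mu(h)}{\varphi(h)}e(\theta T^n)q^n$ if $\alpha$ is major and $\mathfrak M(\alpha)=0$ otherwise.
\end{theorem}

For the first sum, the previous bound in this range was $O_n(q^{(3n+1)/4})$ \cite{Porritt}. By Parseval's identity the exponent cannot be less than $n/2$. For odd $p$ this sum is, up to sign, the Fourier transform of the quadratic character of the discriminant. It is in the range of fixed $n$ and large $p$ that it is used in the sieve of \cite{AGLLSZ}. Incomplete sums of $\mu$ in that range are studied in \cite{FSX}.

\subsection{Strategy of the proof}

We order the roots of $f$ and write our sums as traces on the cohomology of an $S_n$-equivariant sheaf on $\BA^n$. This passage is standard; the sheaf of coefficients is the one used by Laumon \cite{Laumon}. By Deligne's theorem, it suffices to show that the cohomology vanishes in degrees above $n+1+w$.

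The closest earlier results are Sawin's, on short intervals \cite{Sawin21} and on progressions to squarefree moduli \cite{Sawin24}. Sawin obtains vanishing of this kind by showing that certain vanishing cycles have small support. We follow him in working with ordered roots and vanishing cycles, but here the support is not small. For example, the function $f(0)+f(1)$ of the roots of $f$ is critical at every multiple of $T^2(T-1)^2$, a locus of dimension $n-4$. We must therefore find cancellation along the critical locus.

\subsection{Geometric calculations}

Suppose for simplicity that $w=0$. Compactify $\BA^n$ to $(\BP^1)^n$ and pass to the pure perverse constituents of our sheaf. By hard Lefschetz, it is enough to show that the square of the Lefschetz operator is zero. If it is not, then summing over $n-2$ of the roots produces a sheaf in the remaining two roots that contains the dual of $\cE\boxtimes\cE$, where $\cE$ is the local system of $\pi$. When $\cE$ is irreducible of rank at least $2$, this forces monodromy around the locus where the two roots coincide.

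The main calculation, Proposition~\ref{prop:acyclic}, shows that there is no such monodromy. It rests on two elementary facts. At a critical point, the roots responsible for criticality cannot move (Lemma~\ref{lem:rigid}). The effect of all the other roots can then be absorbed by a change of coordinate near the fixed ones (Lemma~\ref{lem:normal}).

\subsection{Small characteristic}\label{ssec:small}

The hypothesis $p>n$ is used in exactly these two lemmas, where we divide by integers between $1$ and $n$. When $p\le n$, the normal form in Lemma~\ref{lem:normal} acquires extra parameters, which we have not been able to control. So for fixed $q$ and $n\to\infty$ we do not improve on the exponent $3/4$. Nor do we know whether the factor $q^{(1+w)/2}$ is needed for large $n$.

\subsection{Structure of the paper}

Section~\ref{sec:sums} deduces the results above from one geometric statement, Theorem~\ref{thm:vanishing}. That statement is proved in Section~\ref{sec:geometry}, which uses only the notation of Section~\ref{ssec:sheaves} and may be read first.

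\section{Main results on exponential sums}\label{sec:sums}

\subsection{Sheaves and their coefficients}\label{ssec:sheaves}

Let $k$ be an algebraic closure of $\FF_q$. Fix a prime $\ell\ne p$ and an isomorphism $\Ql\cong\mathbb C$, and let $\cL_\psi$ be the Artin--Schreier sheaf. Cohomology and vanishing cycles are taken over $k$.

Throughout, $\cE$ is a middle extension $\Ql$-sheaf on $\BA^1_{\FF_q}$ which is lisse of rank $r$ and pure of weight $0$ on $C=\BA^1\setminus S$, for a finite set $S\subset k$. Let $\fc$ be the sum of $r$, $|S|$ and the Swan conductors of $\cE$ at all points of $\BP^1(k)$. For $x\in\BP^1(k)$, let $m_x$ be the least integer greater than all the breaks of $\cE$ at $x$; thus $m_x=1$ if $\cE$ is tame or unramified at $x$. Set
\[
w=\sum_{x\ \mathrm{wild}}m_x .
\]
The local system $\cE|_C$ is geometrically semisimple \cite[3.4.1]{WeilII}. We say that $\cE$ is \emph{cuspidal} if none of its geometric constituents has rank one.

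Define multiplicative functions $\lambda_\cE$ and $\mu_\cE$ on monic polynomials by
\[
\sum_{i\ge0}\mu_\cE(P^i)u^i=\det(1-u\,\Fr_P\mid\cE_P)=\Big(\sum_{i\ge0}\lambda_\cE(P^i)u^i\Big)^{-1}
\]
for each prime $P$. Set $\Lambda_\cE(P^i)=\deg P\cdot\tr(\Fr_P^i\mid\cE_P)$ for $i\ge1$, and $\Lambda_\cE(f)=0$ for all other $f$. The constant sheaf has $\mu_\cE=\mu$ and $w=0$.

By Lafforgue's theorem \cite[VI.9, VII.5, VII.6]{Lafforgue}, a representation $\pi$ as in the Introduction corresponds to an irreducible $\cE$ with the same local $L$-factors. This defines $\fc$ and $w$ for $\pi$. If $\cE$ has a geometric constituent of rank one then, by Clifford theory, it is induced from a character of $\FF_{q^r}(T)$. So $\cE$ is cuspidal under the hypotheses of Theorem~\ref{intro:cusp}.

\subsection{Sums over Bohr sets}

The sum over primes requires a slightly more general estimate than those in the Introduction. For $d\ge1$ and $N\ge0$, set
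\begin{align*}
\fB&=\{g\in\cM_d:\|\alpha g\|<q^{-N}\}\\
&=\{g\in\cM_d:\res(\alpha gT^i)=0\text{ for }0\le i<N\}.
\end{align*}

\begin{theorem}[See also Theorems~\ref{intro:cusp} and \ref{intro:mobius}]\label{thm:bohr}
Let $n=d+N<p$. Suppose that $\cE$ is cuspidal and $F\in\{\lambda_\cE,\mu_\cE,\Lambda_\cE\}$, or that $\cE$ has rank one and $F=\mu_\cE$. Then
\[
\sum_{g\in\fB}F(g)\,e(\alpha gT^N)\ll_{n,\fc}q^{(1+w)/2}\,|\fB|^{1/2}.
\]
\end{theorem}

The case $N=0$ is Theorem~\ref{intro:cusp} together with the first part of Theorem~\ref{intro:mobius}.

\begin{proof}
We may assume that $\fB$ is not empty. It is then the set of rational points of an affine space of some dimension $\delta$, and $|\fB|=q^\delta$. Define a linear form on polynomials of degree at most $n$ by $s(f)=\res(\alpha f)$. For $x\in\BA^d$ put $g_x=\prod_{i}(T-x_i)$, and set
\[
Y=\{x\in\BA^d:s(g_xT^i)=0\text{ for }0\le i<N\},\qquad \cF=\cE^{\boxtimes d}\otimes\cL_\psi(s(g_xT^N)).
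\]
Then $\dim Y=\delta$ and $S_d$ acts on $H^*_c(Y,\cF)$.

For $\gamma\in S_d$ with cycle lengths $d_1,\dots,d_a$, let $\Lambda_\gamma$ be the Dirichlet convolution of the restrictions of $\Lambda_\cE$ to $\cM_{d_1},\dots,\cM_{d_a}$. The trace formula gives
\[
\sum_i(-1)^i\tr\big(\gamma\,\Fr\mid H^i_c(Y,\cF)\big)=\sum_{g\in\fB}\Lambda_\gamma(g)\,e(\alpha gT^N).
\]
Writing the Euler product and its inverse as exponentials, we find that on $\cM_d$
\[
\lambda_\cE=\frac1{d!}\sum_\gamma\Lambda_\gamma,\qquad
\mu_\cE=\frac{(-1)^d}{d!}\sum_\gamma\sgn(\gamma)\Lambda_\gamma,
\]
while $\Lambda_\cE=\Lambda_\gamma$ for a $d$-cycle $\gamma$. So, up to sign, our three sums are the alternating traces of $\Fr$ on the invariant part, of $\Fr$ on the sign part, and of $\gamma\,\Fr$ on the whole.

By Theorem~\ref{thm:vanishing}, only degrees $i\le\delta+1+w$ contribute. Since $\cF$ is mixed of weights $\le0$, the eigenvalues in degree $i$ have absolute value at most $q^{i/2}$ \cite[3.3.1]{WeilII}.

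It remains to bound the Betti numbers. The extension by zero of $\cF|_Y$ to $\BA^d$ is a tensor product of pullbacks of $\cE$, of $\cL_\psi$, and of the skyscraper sheaf at $0\in\BA^N$, along polynomial maps of degree at most $d$. The complexity of these three sheaves is bounded in terms of $\fc$ and $N$ \cite[Section 7]{QST}. Complexity is controlled under pullback and tensor product, and it bounds the sum of the Betti numbers \cite[Theorem 1.1]{QST}. That sum is therefore $O_{n,\fc}(1)$.
\end{proof}

\subsection{Sums over primes}

\begin{theorem}[See also Theorem~\ref{intro:mobius}]\label{thm:primes}
If $p>n$ then $\sum_{f\in\cM_n}\Lambda(f)e(\alpha f)=\mathfrak M(\alpha)+O_n(q^{(n+1)/2})$ for every $\alpha$.
\end{theorem}

\begin{proof}
Let $\fB_d=\{g\in\cM_d:\|\alpha g\|<q^{d-n}\}$. We insert the identity $\Lambda(f)=\sum_{gb=f}\mu(g)\deg b$ and sum over $b$, which gives
\begin{equation}\label{eqn:primes}
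\sum_{f\in\cM_n}\Lambda(f)e(\alpha f)=\sum_{d=0}^{n}(n-d)\,q^{n-d}\sum_{g\in\fB_d}\mu(g)\,e(\alpha gT^{n-d}).
\end{equation}
Call $d<n$ \emph{regular} if no non-zero $b$ with $\deg b<n-d$ satisfies $\|\alpha b\|<q^{-d}$. In that case $d\ge1$ and the $n-d$ equations defining $\fB_d$ have independent linear parts. So $|\fB_d|=q^{2d-n}$, and by Theorem~\ref{thm:bohr} the term $d$ of \eqref{eqn:primes} is $O_n(q^{(n+1)/2})$.

Suppose that $d<n$ is not regular, as witnessed by $b$, and that $g\in\fB_d$. Write $\alpha g=a_1+\epsilon_1$ and $\alpha b=a_2+\epsilon_2$, with $a_1,a_2$ polynomials, $|\epsilon_1|<q^{d-n}$ and $|\epsilon_2|<q^{-d}$. The polynomial $a_1b-a_2g=\epsilon_2g-\epsilon_1b$ has absolute value less than $1$, so it is zero. Let $a/h$ be the fraction $a_1/g=a_2/b$ in lowest terms. Then $h$ divides both $g$ and $b$, so $2\deg h<n$. Also $|\alpha-a/h|<q^{-n}$. Hence $\alpha$ is major, and the theorem follows for all $\alpha$ that are not major.

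Now let $\alpha=a/h+\theta$ be major. Since $e(\theta f)=e(\theta T^n)$ on $\cM_n$, we may assume that $\theta=0$. Put $\nu=\deg h$, and note that $\|\alpha b\|\ge q^{-\nu}$ unless $h\mid b$. Thus every $d$ with $n-\nu<d<n$ is regular. For $d\le n-\nu$, the set $\fB_d$ consists of the multiples of $h$, and the phase in \eqref{eqn:primes} is $1$. Define $c_d$ by
\[
\sum_dc_du^d=\mu(h)\,u^\nu\prod_{P\mid h}(1-u^{\deg P})^{-1}.
\]
Then $|c_d|\le(d+1)^\nu$, and the sum of $\mu$ over the multiples of $h$ in $\cM_d$ is $c_d-qc_{d-1}$. The terms $d\le n-\nu$ of \eqref{eqn:primes} therefore add up to
\[
\sum_{d<n-\nu}q^{n-d}c_d+\nu q^\nu c_{n-\nu}=q^n\sum_{d\ge0}c_dq^{-d}+O_n(q^\nu)=\frac{\mu(h)}{\varphi(h)}q^n+O_n(q^{n/2}).\qedhere
\]
\end{proof}

\subsection{Shifted convolutions}

One consequence is square-root cancellation in shifted convolution sums of any rank, on average over the shift.

\begin{corollary}
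Let $\pi$ and $n$ be as in Theorem~\ref{intro:cusp}. For any function $F'$ on $\cM_n$,
\[
\sum_{\deg b<n}\Big|\sum_{f\in\cM_n}\lambda_\pi(f+b)F'(f)\Big|^2\ll_{n,\fc}q^{n+1+w}\sum_{f\in\cM_n}|F'(f)|^2 .
\]
\end{corollary}

\begin{proof}
By Parseval's identity, the norm of this convolution operator is the maximum over $\alpha$ of the absolute value of the sum in Theorem~\ref{intro:cusp}.
\end{proof}

\section{Perverse sheaves on ordered roots}\label{sec:geometry}

Let $V_n$ be the space of polynomials of degree at most $n$. In this section we fix $d\ge1$ and $N\ge0$ with $n=d+N<p$, and a linear form $s$ on $V_n$ defined over $\FF_q$. With $g_x=\prod_{i=1}^d(T-x_i)$, set
\[
Y=\{x\in\BA^d:s(g_xT^i)=0\text{ for }0\le i<N\},\qquad \cF=\cE^{\boxtimes d}\otimes\cL_\psi(s(g_xT^N)).
\]
Assume that $Y$ is not empty and let $\delta=\dim Y$.

\begin{theorem}\label{thm:vanishing}
Let $i>\delta+1+w$.
\begin{enumerate}
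\item If $\cE$ is cuspidal, then $H^i_c(Y,\cF)=0$.
\item If $\cE$ has rank one, then the sign part of $H^i_c(Y,\cF)$ is $0$.
\end{enumerate}
\end{theorem}

Put $j=w+2$. If $j>d$ then $i>\delta+d\ge2\delta$ and there is nothing to prove. So we assume from now on that $j\le d$. In particular, $p$ is odd.

\subsection{Polar parts}\label{ssec:polar}

Let $\Omega\supset k$ be an algebraically closed field. The local expansion of $f\in V_n\otimes\Omega$ at $x\in\BP^1(\Omega)$ is $f_x(z)=f(x+z)$ if $x\ne\infty$, and $f_\infty(z)=z^nf(1/z)$. In this way a non-zero $f$ has a divisor of degree $n$ on $\BP^1$. We write $V_n(-H)$ for the space of those $f$ that vanish along the effective divisor $H$.

Let $D=\sum n_x[x]$ be an effective divisor of degree $n$. Restriction of $V_n\otimes\Omega$ to $D+[\infty]$ is bijective. So there are unique $\omega_x\in z^{-1}\Omega[z^{-1}]$, with pole orders $e_x\ge0$, such that
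\begin{equation}\label{eqn:polar}
s(f)=\sum_x\Res_{z=0}\omega_x(z)f_x(z)\,dz
\qquad\text{and}\qquad
H:=\sum_xe_x[x]\le D+[\infty].
\end{equation}
For an effective $H'\le D+[\infty]$, the form $s$ kills $V_n(-H')$ if and only if $H'\ge H$. We say that $D$ is \emph{critical} if $e_x<n_x$ for every $x\in\supp H$ outside $S\cup\{\infty\}$.

\begin{lemma}\label{lem:rigid}
If $D$ is critical, then $H$ is supported in $\BP^1(k)$ and the $\omega_x$ have coefficients in $k$.
\end{lemma}

\begin{proof}
Suppose that the finite points of $H$ generate a field larger than $k$. This field is finitely generated over the perfect field $k$, so it has a non-zero $k$-derivation $\partial$. Let $\rho=\prod(T-x)$, the product being over the finite points $x$ of $H$ with $\partial x\ne0$, and let $m=\deg\rho\ge1$. These points lie outside $S$, so they satisfy $1\le e_x<n_x<p$. It follows that $\deg H\le n+1-m$, that is, $M:=n-\deg H\ge m-1$.

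Put $h=\prod_{x\ne\infty}(T-x)^{e_x}$, so that $V_n(-H)=hV_M$. Then $s(hT^i)=0$ for $0\le i\le M$. As $s$ is defined over $k$, applying $\partial$ gives $s(\partial h\cdot T^i)=0$ for the same $i$. Now $\partial h=(h/\rho)v$, where
\[
v=-\sum_{\rho(x)=0}e_x\,\partial x\,\frac{\rho}{T-x}
\]
has degree less than $m$ and is prime to $\rho$. Since $M\ge m-1$, the space $vV_M$ maps onto $\Omega[T]/(\rho)$, and so $\rho V_M+vV_M=V_{M+m}$. Therefore $s$ kills $(h/\rho)V_{M+m}$. This is $V_n(-H')$ for a divisor $H'<H$, a contradiction.

The claim about the $\omega_x$ now follows from their uniqueness.
\end{proof}

\subsection{Changes of coordinate}

The next lemma moves a cluster of roots so as to absorb a unit.

\begin{lemma}\label{lem:normal}
Let $R$ be a henselian local $k$-algebra and let $z_1,\dots,z_c$ lie in its maximal ideal, with $0\le c<p$. Let $m\ge1$ and $1\le e\le c+1$, and let $U\in R[z]$ with $U(0)\in R^\times$. Then there are $A\in R[z]$ of degree less than $\min(m,e)$ and $\phi\in z+z^{m+1}R[z]$ with the following properties, where $z_i'=\phi(z_i)$.
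\begin{enumerate}
\item $\Res U(z)z^{-e}\prod_i(z-z_i)\,dz=\Res A(z)z^{-e}\prod_i(z-z_i')\,dz$.
\item $A\equiv U$ modulo $(z^{\min(m,e)},z_1,\dots,z_c)$.
\item $A(0)\prod_i(z_i'/z_i)=U(0)$, where $z_i'/z_i$ is the value of $\phi(z)/z$ at $z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\ge e$, take $\phi=z$ and let $A$ be the truncation of $U$. Otherwise we look for $A=\sum_{a<m}A_az^a$ and $\phi=z+\sum_{a=m}^{e-1}\phi_az^{a+1}$ such that
\begin{equation}\label{eqn:normal}
A(\phi(z))\,\phi'(z)\Big(\frac{\phi(z)}z\Big)^{-e}\prod_{i=1}^c\frac{\phi(z)-\phi(z_i)}{z-z_i}\equiv U(z)\pmod{z^e}.
\end{equation}
This is a system of $e$ polynomial equations in $e$ unknowns. Modulo the $z_i$, the left side is $A(\phi)\phi'(\phi/z)^{c-e}$. Its coefficient of $z^a$ is $A_a$ for $a<m$. For $m\le a<e$ the coefficient is
\[
(a+1+c-e)\,A_0\,\phi_a+(\text{a polynomial in $A_0,\dots,A_{m-1},\phi_m,\dots,\phi_{a-1}$}).
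\]
Here $1\le a+1+c-e\le c<p$. So over the residue field the system is triangular, with a unique solution at which the Jacobian is invertible. By Hensel's lemma it has a solution in $R$.

Property (1) follows from \eqref{eqn:normal} on substituting $\phi(z)$ for $z$ in the second residue. We have just seen (2), and (3) is the constant term of \eqref{eqn:normal}.
\end{proof}

These changes of coordinate do not alter the sheaf $\cE$. This is a form of Krasner's lemma, familiar from \cite{DeligneLocal} and \cite{AS}; we include the proof. For $x\in\BP^1(k)$, let $\cE^x$ be the sheaf $\cE$ near $x$, in the coordinate $z=T-x$ or $z=1/T$. At $\infty$ we extend it by zero.

\begin{lemma}\label{lem:krasner}
Let $R$ be a strict henselisation of a local ring of a smooth $k$-variety, and let $z_1\ne0$ lie in its maximal ideal. Suppose that $z_1'\in z_1(1+z_1^{m_x}R)$, or that $\cE$ is tame at $x$ and $z_1'\in z_1R^\times$. Then $z_1^*\cE^x\cong z_1'^*\cE^x$ on $\Spec R$.
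\end{lemma}

\begin{proof}
Let $O$ be the henselisation of $k[z]$ at $0$. Let $G$ be a non-trivial finite quotient of the image of inertia, corresponding to an extension $O'/O$. It suffices to show that the two pullbacks of this $G$-torsor to $R[1/z_1]$ are isomorphic. Indeed, the sets of such isomorphisms are finite, so we can pass to the limit over $G$, and the resulting isomorphism of local systems preserves the subsheaf of inertia invariants. In the tame case $O'=O[z^{1/|G|}]$, and the claim holds because $z_1'/z_1$ has a $|G|$-th root.

In the other case put $m=m_x$. Let $y$ be a uniformiser of $O'$ with minimal polynomial $\Pi$. Write $i(\sigma)$ for the valuation of $\sigma y-y$, and put $\mathfrak d=\sum_{\sigma\ne1}i(\sigma)$. The largest upper break $b$ of $G$ satisfies $|G|(b+1)=\mathfrak d+\max_{\sigma\ne1}i(\sigma)$ \cite[IV.3]{Serre}. Since $b<m$, the integer $a=|G|(m+1)-\mathfrak d$ exceeds $i(\sigma)$ for all $\sigma\ne1$. Hence
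\[
\Pi(y+y^aX)=y^a\,\Pi'(y)\,\big(X+yX^2Q(X)\big)
\]
with $Q\in O'[X]$, and $y^a\Pi'(y)$ is a unit multiple of $z^{m+1}$.

Let $R'=R\otimes_{O,z_1}O'$, a henselian local ring. The pullbacks of $\Pi$ along $z_1$ and $z_1'$ are congruent modulo $z_1^{m+1}$. Dividing by $y^a\Pi'(y)$ and applying Hensel's lemma, we see that the second has a unique root in $R'$ congruent to $y$ modulo $y^a$. This root defines a map $R\otimes_{O,z_1'}O'\to R'$. By uniqueness the map is $G$-equivariant, so it is an isomorphism of torsors over $R[1/z_1]$.
\end{proof}

\subsection{Vanishing cycles along the diagonal}

We now replace the first two roots $x_1,x_2$ by the coordinates
\[
\sigma=\tfrac12(x_1+x_2),\qquad t=\tfrac14(x_1-x_2)^2,
\]
so that $(T-x_1)(T-x_2)=(T-\sigma)^2-t$. Let $B=\BA^j$, with coordinates $\sigma,t,x_3,\dots,x_j$, and let $\eta$ be the generic point of the divisor $t=0$ in $B_k$. Consider
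\[
f=\big((T-\sigma)^2-t\big)\prod_{i=3}^n(T-x_i).
\]
Put $\cE_i=\cE$ for $j<i\le d$ and $\cE_i=\Ql$ for $d<i\le n$. Let $\cK$ be the extension by zero, from $B\times\BA^{n-j}$ to $B\times(\BP^1)^{n-j}$, of
\[
\Big(\bigotimes_{i>j}x_i^*\cE_i\Big)\otimes\cL_\psi(s(f)).
\]
We write $\Phi_t$ for the vanishing cycles functor of the function $t$.

\begin{proposition}\label{prop:acyclic}
The stalks of $\Phi_t\cK$ vanish at all points above $\eta$.
\end{proposition}

\begin{proof}
Let $\xi$ be a geometric point above $\eta$, with algebraically closed residue field $\Omega$, and let $R$ be the strictly local ring at $\xi$. We will find functions $y_1,\dots,y_a\in R$ such that $dt,dy_1,\dots,dy_a$ are independent at $\xi$, and such that $\cK|_{\Spec R}$ is pulled back along $(y_1,\dots,y_a)$. This suffices. Indeed, $(t,y_1,\dots,y_a)$ is then smooth, and the projection $\BA^1\times\BA^a\to\BA^1$ is locally acyclic relative to any sheaf pulled back from $\BA^a$ \cite[Th.\ finitude, 2.16]{SGA}.

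Let $D=2[\sigma(\xi)]+\sum_{i\ge3}[x_i(\xi)]$, and define $\omega_x$, $e_x$ and $H$ by \eqref{eqn:polar}. For $x\in\BP^1(k)$ let $I_x=\{i:x_i(\xi)=x\}$. The values of $\sigma,x_3,\dots,x_j$ at $\xi$ are algebraically independent over $k$. So $I_x\subset\{j+1,\dots,n\}$ and $|I_x|=n_x$. For $i\in I_x$ put $z_i=x_i-x$, or $z_i=1/x_i$ if $x=\infty$. Let $Z=\prod_{i\in I_\infty}z_i$. Then $Zf\in R[T]$, its value at $\xi$ has divisor $D$, and $s(f)=\Theta/Z$ with $\Theta=s(Zf)\in R$.

Let $\Sigma\subset\BP^1(k)$ be any finite set containing $S\cup\{\infty\}$. Lisse sheaves on $\Spec R$ are constant, so $\cK|_{\Spec R}$ is a direct sum of copies of
\begin{equation}\label{eqn:local}
\Big(\bigotimes_{x\in\Sigma}\bigotimes_{i\in I_x}z_i^*\cE_i^x\Big)\otimes\cL_\psi(\Theta/Z),
\end{equation}
extended by zero along $Z=0$.

\emph{First case: $D$ is not critical.} Take $\Sigma=S\cup\{\infty\}$, and choose $x\notin\Sigma$ with $e_x=n_x>0$. The polynomial $g=(Zf)(\xi)/(T-x)$ has divisor $D-[x]+[\infty]$. So exactly one term of \eqref{eqn:polar} is non-zero on $g$, and $s(g)\ne0$. If $x=\sigma(\xi)$, then $\partial\Theta/\partial\sigma=-2s(g)$ at $\xi$. Otherwise $x=x_i(\xi)$ for some $i\ge3$, and $\partial\Theta/\partial x_i=-s(g)$ at $\xi$. In either case, $\Theta$ and the $z_i$ in \eqref{eqn:local} are functions of the required kind.

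\emph{Second case: $D$ is critical.} By Lemma~\ref{lem:rigid} we may take $\Sigma=S\cup\{\infty\}\cup\supp H$, and the $\omega_x$ are defined over $k$. For $x\in\supp H$ write
\[
z^{e_x}\omega_x(z)\,(Zf)_x(z)=U_x(z)\prod_{i\in I_x}(z-z_i).
\]
Then $U_x\in R[z]$ and $U_x(0)$ is a unit. Since $f$ is monic, $U_\infty(0)\in k$ if $\infty\in\supp H$. Apply Lemma~\ref{lem:normal} to $U_x$, with $c=n_x$, $e=e_x$ and $m=m_x$. This gives $A_x$ and $z_i'$ for $i\in I_x$. For the remaining $x\in\Sigma$, put $z_i'=z_i$.

Let $J\subset R$ be the ideal generated by all the $z_i$ in \eqref{eqn:local}. Write $Z'=\prod_{i\in I_\infty}z_i'=\varepsilon Z$, where $\varepsilon\equiv1$ modulo $J$, and replace each $A_x$ by $\varepsilon A_x$. By Lemma~\ref{lem:normal}(1),
\begin{equation}\label{eqn:phase}
\frac\Theta Z=\frac1{Z'}\sum_{x\in\supp H}\Res A_x(z)\,z^{-e_x}\prod_{i\in I_x}(z-z_i')\,dz .
\end{equation}
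Property (2) of that lemma still holds modulo $J$. If $\infty\in\supp H$, property (3) now reads $A_\infty(0)=U_\infty(0)\in k$.

Suppose that $x\in\supp H$ is finite and $\cE$ is tame at $x$. Then $m_x=1$, so $A_x\in R^\times$. The residue at $x$ in \eqref{eqn:phase} is $A_x$ times a homogeneous polynomial in the $z_i'$ of degree $n_x-e_x+1$. This degree lies between $1$ and $p-1$. So we may multiply the $z_i'$ for $i\in I_x$ by an $(n_x-e_x+1)$-th root of $A_x$, and assume that $A_x=1$.

Let $\mathbf a$ be the list of coefficients of the $A_x$ at the wild points of $H$, omitting $A_\infty(0)$. Then \eqref{eqn:phase} is a rational function, defined over $k$, of the $z_i'$ and $\mathbf a$. By Lemma~\ref{lem:krasner} we may replace $z_i$ by $z_i'$ in the first factor of \eqref{eqn:local}. So $\cK|_{\Spec R}$ is pulled back along $(z',\mathbf a)$.

It remains to check that the differentials are independent. At $\xi$, each $dz_i'$ is a non-zero multiple of $dz_i$. So it is enough to show that the Jacobian of $\mathbf a$ with respect to $x_3,\dots,x_j$ has full rank at $\xi$. For this we may work modulo $J$, and thus replace $A_x$ by the truncation of $U_x$.

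Now $U_x$ is the product of a unit series that does not involve $x_3,\dots,x_j$ and the local expansion at $x$ of $u=\prod_{i=3}^j(T-x_i)$. The polynomial $u$ is monic of degree $w=\sum_{x\ \mathrm{wild}}m_x$. By the Chinese remainder theorem, taking the first $m_x$ Taylor coefficients at every wild $x$, except for the constant term at $\infty$, is a surjective affine-linear map on such polynomials. The map $(x_3,\dots,x_j)\mapsto u$ is \'etale at $\xi$, because these roots are distinct. So the Jacobian has full rank.
\end{proof}

Next we sum over the last $N$ roots. Put $g=((T-\sigma)^2-t)\prod_{i=3}^d(T-x_i)$. Let $\cN$ be the extension by zero to $B\times(\BP^1)^{d-j}$ of the sheaf
\[
\Big(\bigotimes_{j<i\le d}x_i^*\cE\Big)\otimes\cL_\psi(s(gT^N))
\]
on the subvariety of $B\times\BA^{d-j}$ where $s(gT^i)=0$ for $0\le i<N$.

\begin{corollary}\label{cor:acyclic}
Let $\cP'$ be a subquotient of a perverse cohomology sheaf of $\cN$, and let $K$ be its derived direct image on $B$. Then $\Phi_tK$ vanishes at $\eta$.
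\end{corollary}

\begin{proof}
Push $\cK$ forward along the last $N$ factors and take $S_N$-invariants. The effect is to integrate $\cL_\psi(s(gb))$, with compact supports, over the affine space of monic polynomials $b$ of degree $N$. The function $s(gb)$ is affine-linear in $b$, so the result is $\cN[-2N](-N)$.

Vanishing cycles commute with proper direct image. So, by Proposition~\ref{prop:acyclic} and constructibility, $\Phi_t\cN$ vanishes above a dense open subset of the divisor $t=0$. The functor $\Phi_t[-1]$ is exact for the perverse $t$-structure \cite[4.6]{Illusie}, so the same is true of $\Phi_t\cP'$. A second proper direct image gives the result.
\end{proof}

\subsection{The Lefschetz operator}

Let $\cF_!$ be the extension by zero of $\cF|_Y$ to $X=(\BP^1)^d$. This is a mixed sheaf. For integers $a$ and $b$, consider the pure perverse sheaf
\[
\cP=\gr^W_b\,\pH^a(\cF_!),
\]
where $W$ is the weight filtration \cite[5.3.5]{BBD}. It is $S_d$-equivariant. Let $h_i\in H^2(X)$ be the pullback of the class of a point on the $i$-th factor; we omit Tate twists.

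\begin{proposition}\label{prop:lefschetz}
Let $v\in H^i(X,\cP)$. Suppose that $\cE$ is cuspidal, or that $\cE$ has rank one and $v$ lies in the sign part. Then $h_1\cdots h_j\,v=0$.
\end{proposition}

\begin{proof}
Let $\pr:X\to(\BP^1)^j$ be the projection to the first $j$ factors. The class $h_1\cdots h_j$ is the pullback of the class of any point, so multiplication by it factors through restriction to any closed fibre of $\pr$. The class $v$ gives a section of $R^i\pr_*\cP$. It therefore suffices to show that the generic stalk $v_0$ of this section is zero.

Let $\varpi:C^j\to B$ be the map given by $\sigma,t,x_3,\dots,x_j$. It is \'etale where $x_1\ne x_2$. Over that open set $\cF_!=\cE^{\boxtimes j}\otimes\varpi^*\cN$, and $\cE^{\boxtimes j}$ is lisse and pure of weight $0$. Hence, over the same set,
\[
\cP=\cE^{\boxtimes j}\otimes\varpi^*\cP',\qquad\text{where }\cP'=\gr^W_b\,\pH^a(\cN).
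\]
This identification is compatible with the transposition $(1\,2)$. Let $K$ be the derived direct image of $\cP'$ on $B$.

Let $\Gamma$ be the absolute Galois group of $k(B)$ and let $\Gamma'$ be the subgroup of index two that fixes $\sqrt t$. Let $E$ be the generic stalk of $\cE^{\boxtimes j}$, a representation of $\Gamma'$. Let $M$ be the generic stalk of $\mathcal H^i(K)$, a representation of $\Gamma$. Then $v_0\in(E\otimes M)^{\Gamma'}$, and we view $v_0$ as a $\Gamma'$-map $E^\vee\to M$. Let $I\subset\Gamma$ be an inertia group at $\eta$, and choose $\tau\in I\setminus\Gamma'$. We claim that
\begin{equation}\label{eqn:fixed}
\tau\text{ fixes the image of }v_0\text{ pointwise.}
\end{equation}

To see this, let $I'$ be the kernel of the map from $I$ to the inertia group of $k(t)$ at $0$. Since $t$ is a uniformiser at $\eta$, the group $I'$ is pro-$p$; in particular $I'\subset\Gamma'$. The stalk at $\eta$ of the $i$-th nearby cycles sheaf of $K$ is thus $M^{I'}$. By Corollary~\ref{cor:acyclic}, the specialisation map from the stalk of $\mathcal H^i(K)$ at $\eta$ to $M^{I'}$ is bijective. Its image lies in $M^I$, so $M^{I'}=M^I$. On the other hand, $\cE^{\boxtimes j}$ is lisse on $C^j$, so $I\cap\Gamma'$ acts trivially on $E$. The image of $v_0$ therefore lies in $M^{I'}=M^I$, which proves \eqref{eqn:fixed}.

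Suppose that $\cE$ is cuspidal and $v_0\ne0$. The group $\Gamma'$ acts on $E$ through its quotient $\pi_1(C_k)^j$. So the image of $v_0$ contains a representation $E_1\boxtimes\dots\boxtimes E_j$, with each $E_a$ irreducible of dimension at least $2$. Let $\gamma\in\Gamma'$ have trivial image in every factor of $\pi_1(C_k)^j$ but the first. Since $\tau$ exchanges $x_1$ and $x_2$, the element $\tau\gamma\tau^{-1}$ has trivial image in every factor but the second. By \eqref{eqn:fixed}, these two elements act in the same way on $E_1\boxtimes\dots\boxtimes E_j$. An operator of the form $g_1\otimes1$ can equal one of the form $1\otimes g_2$ only if it is scalar. So $\pi_1(C_k)$ acts on $E_1$ by scalars, which is a contradiction.

Now suppose that $\cE$ has rank one. Then $(1\,2)$ acts trivially on the stalks of $\cE^{\boxtimes j}$ along $x_1=x_2$. So this sheaf descends to a lisse sheaf on $\varpi(C^j)$, and $E$ extends to a character of $\Gamma$ that is trivial on $I$. The transposition $(1\,2)$ acts on $(E\otimes M)^{\Gamma'}$ as $\tau$ does. By \eqref{eqn:fixed} it fixes $v_0$. Since $v$ lies in the sign part, it also sends $v_0$ to $-v_0$. Hence $v_0=0$.
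\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

Write $H^i(\cP)$ for $H^i(X,\cP)$ in case (1), and for its sign part in case (2). The class $L=h_1+\dots+h_d$ is ample and $S_d$-invariant. Since $h_i^2=0$,
\[
L^j=j!\sum_{i_1<\dots<i_j}h_{i_1}\cdots h_{i_j}.
\]
By Proposition~\ref{prop:lefschetz} and symmetry, $L^j$ acts as zero on $H^*(\cP)$. By the hard Lefschetz theorem for pure perverse sheaves \cite[5.4.10]{BBD}, the map $L^i:H^{-i}(\cP)\to H^i(\cP)$ is an isomorphism for every $i\ge0$. Therefore $H^i(\cP)=0$ for $i\ge j$.

The sheaf $\cF_!$ has support of dimension at most $\delta$, so $\pH^a(\cF_!)=0$ for $a>\delta$. The weight filtration and the perverse spectral sequence now show that $H^i_c(Y,\cF)=H^i(X,\cF_!)$, or its sign part, vanishes for $i\ge\delta+j=\delta+2+w$. \qed

\end{document}
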